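# Greybody factors and quasinormal modes determine de Sitter black holes surrounded by quintessence in Rastall gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We study scalar scattering by the de Sitter Reissner–Nordström black hole surrounded by quintessence in Rastall gravity. A WKB study of this spacetime suggested that the quintessence field may hide the charge. We prove that it cannot do so exactly. For a charged black hole with quintessence and Rastall parameter $\beta\ne0,1/6$, the greybody factor of any one multipole, on any frequency interval, determines all five parameters $M,|Q|,N_s,\beta,\Lambda$. No phase information is needed. Among charged black holes, the quasinormal spectrum of any one multipole does the same. Two multipoles suffice in the remaining charged cases, and at $\beta=0$ the monopole alone does not. The proof rests on a high-frequency law for the reflection probability, which we establish with control of the remainder. This law also shows that, at high frequency, the greybody factor decreases with $Q^2$ and $N_s$ when $\beta\ge0$, and that the trend in $Q^2$ can reverse when $\beta<0$.

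## I. Introduction

A black hole responds to waves through its quasinormal modes and its greybody factors. The former govern the ringdown, and the latter filter the Hawking radiation. Their value as tests of gravity depends on whether different spacetimes can give the same response. The question is pressing in modified theories, where extra parameters may compensate one another.

Rastall gravity [1] is such a theory. It admits charged black holes surrounded by an anisotropic fluid of Kiselev type [2], whose perturbations are still being studied [3]. Gogoi, Heidari, Kříž and Hassanabadi [4] computed WKB quasinormal modes and greybody factors for the de Sitter solution with quintessence. At the parameter values they sampled, the charge $Q$ and the structural parameter $N_s$ acted alike, and both lowered the greybody factor. They concluded that quintessence may mask the charge.

Uniqueness theorems are known for smaller families. Daudé and Nicoleau recovered the three Reissner–Nordström–de Sitter parameters from Dirac scattering, using high energies or an energy interval [5], or infinitely many multipoles at one energy [6]. Their data are complex amplitudes, whereas a greybody factor is only a modulus. Uhlmann and Wang [7] recovered the Schwarzschild–de Sitter mass locally from one quasinormal mode. Li [8] obtained local recovery of Kerr–de Sitter parameters from high-frequency modes. Greybody factors have been inverted within the WKB approximation [9].

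Our method continues the wave equation to the curvature singularity. This idea underlies the monodromy calculations of highly damped modes and greybody factors [10, 11], and their corrections [12]. The closest work is that of Chakravarty and Jain [13], with a holographic counterpart in [14]. At large real frequency they found the scalar reflection amplitudes $2e^{-4\pi M\omega}$ for Schwarzschild and $\sqrt3\,e^{-4\pi M\omega}$ for Reissner–Nordström, together with first corrections. They tested their matched expansions numerically and did not bound the remainder.

We prove the corresponding law for the five-parameter family of [4]. We then show that *every* term of the potential in a certain range of orders at the singularity is visible in the *modulus* of the reflection amplitude. This range is just wide enough to fix all five parameters. To our knowledge, the resulting theorem is the first global uniqueness result for these black holes from phaseless data at one multipole. Its two-multipole version appears to be new even for Reissner–Nordström–de Sitter.

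The paper is organized as follows. Section II recalls the solution, and Section III treats the horizons and the complex tortoise coordinate. Section IV expands the effective potential. Sections V and VI deal with quasinormal modes and greybody factors. Section VII contains the main result, Theorem 3, and Section VIII concludes. We set $G=c=1$.

## II. Field equations and black hole solution

The Rastall equations are $G_{\mu\nu}+\Lambda g_{\mu\nu}+\beta Rg_{\mu\nu}=\kappa T_{\mu\nu}$. With a Maxwell field and quintessence as sources, the solution used in [4] is $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2$, where

$$
\Delta(r)\equiv r^2f(r)=Q^2-2Mr+r^2-ar^p-\lambda r^4, \tag{1}
$$

$$
a=-N_s,\qquad p=\frac{2}{1-2\beta},\qquad \lambda=\frac{\Lambda}{3-12\beta}.
$$

As in [4], we take $-1/2<\beta<1/4$, $N_s\le0$ and $M,\Lambda>0$. Thus $1<p<4$, $a\ge0$ and $\lambda>0$. The values $\beta=0$ and $\beta=1/6$ correspond to $p=2$ and $p=3$.

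By a *black hole* we mean a parameter set for which $\Delta$ has zeros $0\le r_-<r_h<r_c$, with $r_-=0$ exactly when $Q=0$. These are the Cauchy, event and cosmological horizons. We write $\kappa_i=|f'(r_i)|/2$ and

$$
b=\frac{\pi}{2\kappa_h}-\frac{\pi}{2\kappa_-}, \tag{2}
$$

omitting the second term when $Q=0$.

## III. The metric function and horizon properties

We denote divided differences by square brackets and use the Hermite–Genocchi formula

$$
F[r,r_1,\dots,r_n]=\frac1{n!}\big\langle F^{(n)}(\sigma r+d)\big\rangle .
$$

The average is over all convex combinations $\sigma r+d$ of the nodes.

**Lemma 1.** *The horizons are simple zeros of $\Delta$, there are no other positive zeros, and $0<b<\pi/(2\kappa_c)$.*

*Proof.* Put $\Sigma=r_-+r_h+r_c$. Then $\Delta=(r-r_-)(r-r_h)(r_c-r)\,g$, with

$$
g=\lambda(r+\Sigma)+g_2,\qquad g_2=\tfrac a6\,p(p-1)(p-2)\big\langle(\sigma r+d)^{p-3}\big\rangle .
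$$

The behaviour of (1) at $r=0$ gives $g(0)>0$. We claim that $g>0$, and that

$$
(r^2/g)''=\big[2(1-rg'/g)^2-r^2g''/g\big]/g
$$

is positive on $(0,r_c]$.

If $p\le2$ or $p\ge3$, then $g$ is increasing and concave. Hence $g>0$ and $rg'<g$, which proves the claim. If $2<p<3$, then $g_2\ge0$, $g_2'\le0$ and $r^2g_2''\le-2rg_2'$. With $\eta=-rg_2'/g\ge0$ and $r\le\Sigma$, the bracket is at least $2(\tfrac12+\eta)^2-2\eta>0$.

So $r^2/g$ is strictly convex. It is positive and vanishes at $0$, so it is also increasing. Both inequalities now follow from

$$
\frac b\pi=\frac{r^2}{(r_c-r)g}[r_-,r_h],\qquad \frac1{2\kappa_c}-\frac b\pi=\frac{r^2}{g}[r_-,r_h,r_c].\qquad\blacksquare
$$

The tortoise coordinate $x$ is defined by $dr/dx=f(r)$. We need the singularity of $r(x)$ nearest to the real axis. For noninteger $p$, the function $f$ has a branch cut and may have complex zeros, so this requires proof. We regard horizontal lines in the $x$ plane as orbits of $\dot r=f(r)$, as in the theory of polynomial vector fields [15].

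**Lemma 2.** *The function $r(x)$ continues holomorphically to every point of the strip $0\le\operatorname{Im}x\le b$ except one. This point $x_0$ has $\operatorname{Im}x_0=b$, and $r\to0$ there. If $Q\ne0$, then $x-x_0\sim r^3/(3Q^2)$ with $\pi\le\arg(x-x_0)\le2\pi$.*

*Proof.* For $\operatorname{Re}x\ll0$, $r-r_h$ is a convergent real power series in $e^{2\kappa_hx}$. For $\operatorname{Re}x\gg0$, $r-r_c$ is such a series in $e^{-2\kappa_cx}$. Let $0\le\operatorname{Im}x<y_*$ be the largest strip to which $r(x)$ continues with $r\ne0,\infty$.

(i) *The orbits stay in the upper half-plane.* The orbit at height $y$ leaves $r_h$ in the direction $2\kappa_hy$ and reaches $r_c$ from the direction $\pi-2\kappa_cy$. At height $\pi/(2\kappa_h)$ or $\pi/(2\kappa_c)$ it would be a real interval that does not join $r_h$ to $r_c$. Hence $y_*$ is at most the smaller of these two heights.

The positive axis is invariant. On the ray $\arg r=\pi$ we have $\operatorname{Im}f=-a|r|^{p-2}\sin\pi p$, so this ray is either invariant or crossed in one direction only. An orbit with $0<y<y_*$ begins and ends in $\mathbb H=\{0<\arg r<\pi\}$, and therefore stays in $\mathbb H$.

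(ii) *Singular points.* By maximality and compactness, there is a singular point $x_1$ on the line $\operatorname{Im}x=y_*$. As $x\to x_1$, either $r\to0$ or $r\to\infty$. Otherwise $r$ would have a finite nonzero cluster value, and the local existence theorem would continue it past $x_1$.

If $r\to\infty$, then $x-x_1=\int_\infty^rdr/f\sim1/(\lambda r)$. Inverting this relation shows that, to the right of $x_1$, the line is mapped onto $(r_c,\infty)$. This forces $y_*=\pi/(2\kappa_c)$, and there is no singular point further right.

If $r\to0$, then $x-x_1=\int_0^rdr/f$. This behaves as $r^3/(3Q^2)$, or as $-r^2/(4M)$ when $Q=0$. The conditions $r\in\mathbb H$ and $\operatorname{Im}(x-x_1)<0$ select a unique local inverse, which for $Q\neq0$ is the branch stated. There is at most one such point, because two would give $r(x)$ a real period.

For $Q=0$ we have $y_*\le b<\pi/(2\kappa_c)$, so the singular point is of the second kind. To its left the orbit is the interval $(0,r_h)$, and hence $y_*=b$. From now on let $Q\ne0$.

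(iii) *If $r\to0$ at $x_1$, then $y_*=b$.* The half-line to the left of $x_1$ is mapped to an orbit in $\mathbb H$ from $r_h$ to $0$. Together with $[0,r_h]$, it bounds a domain with interior angles $\pi/3$ at $0$ and some $\theta_h>0$ at $r_h$.

We apply the argument principle to $f$, indenting the boundary at $0$, $r_-$ and $r_h$. On each smooth side $f$ is parallel to the tangent. The sides therefore contribute the total turning

$$
2\pi-\tfrac{2\pi}{3}-(\pi-\theta_h)=\tfrac\pi3+\theta_h .
$$

The indentations contribute $2\pi/3$, $-\pi$ and $-\theta_h$. The sum vanishes, so $f$ has no zeros in the domain, and $x=\int dr/f$ is single valued there. Passing above $r_h$ and $r_-$ gives $\operatorname{Im}x=b$ on $(0,r_-)$. Hence $y_*=b$.

(iv) *The alternative $y_*=\pi/(2\kappa_c)$ does not occur.* Consider $f_\tau=(1-\tau)f_0+\tau f$ for $0\le\tau\le1$, where

$$
r^2f_0=\lambda(r-r_-)(r-r_h)(r_c-r)(r+\Sigma).
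$$

Each $r^2f_\tau$ is a quadratic minus $\tau ar^p+\lambda r^4$. It has the same horizons as $f$ and is positive at $0$. Lemma 1 and steps (i)–(iii) used nothing else. So for every $\tau$, $y_*$ equals either $b$ or the strictly larger number $\pi/(2\kappa_c)$.

Let $S$ be the set of $\tau$ for which the second case holds. It is open, because continuation to a closed substrip persists under small changes of $\tau$. It is closed by Montel's theorem, because the maps $r_\tau(x)$ take values in $\mathbb H$. Finally, $0\notin S$: for $f_0$, the orbit that runs into $\infty$ is the half-line $r<-\Sigma$, which does not start at $r_h$. Hence $S$ is empty. $\blacksquare$

## IV. Scalar field scattering and effective potential

A massless scalar field $\psi(x)Y_{lm}e^{-i\omega t}/r$ satisfies

$$
\psi''+(\omega^2-V)\psi=0,\qquad V=f\left(\frac L{r^2}+\frac{f'}r\right),\qquad L=l(l+1). \tag{3}
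$$

By Lemma 2, $V$ is holomorphic on the strip except at $x_0$, and it decays exponentially at both ends. With $z=x-x_0$, its leading behaviour at $x_0$ is

$$
V_0=\frac{\nu^2-1/4}{z^2},\qquad \nu=\tfrac16\ \ (Q\ne0),\qquad \nu=0\ \ (Q=0).
$$

For $Q\neq0$ we need the subleading terms. Define

$$
m=\frac{M}{2|Q|^{4/3}},\quad n=|Q|^{-2/3},\quad k=a|Q|^{2(p-3)/3},\quad h=\lambda|Q|^{2/3}.
$$

The numbers $(m,n,k,p,h)$ determine $(M,|Q|,N_s,\beta,\Lambda)$. In the variables $u=|Q|^{2/3}/r$ and $w=u-m$, we have $z=\int_w^\infty dw/P$ and $V=PU$, where

$$
P=u^4-4mu^3+nu^2-ku^{4-p}-h,
$$

$$
U=-2w^2+K-(p-2)ku^{2-p}-2hu^{-2},\qquad K=nL+2m^2 .
$$

The shift by $m$ removes the cubic term from the polynomial part of $P$. With $\zeta=(3z)^{1/3}$, the implicit function theorem gives a convergent series

$$
V=-\frac2{9z^2}\Big(1+\sum_jc_j\zeta^j\Big). \tag{4}
$$

The coefficients $c_j$ are real. The exponents are integer combinations $j=i+i'p$ with $i,i'\ge0$, and all satisfy $j\ge j_0\equiv\min(p,2)>1$.

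Suppose that $P/w^4$ contains a term $e\,w^{-j}$ and $U/(-2w^2)$ contains a term $e'w^{-j}$. Then $3zw^3$ contains $-3e\,w^{-j}/(j+3)$, and the linear contribution to $c_j$ is

$$
\frac{j-3}{j+3}\,e+e'. \tag{5}
$$

**Nonpolynomial case** ($k>0$ and $p\ne2,3$). The two smallest noninteger exponents are $p$ and $p+1$. They receive no nonlinear contributions, since products involving $k$ have order at least $\min(2p,p+2)>p+1$. Their pairs $(e,e')$ are

$$
\Big(-k,\ \tfrac12(p-2)k\Big)\qquad\text{and}\qquad\Big(-(4-p)km,\ -\tfrac12(p-2)^2km\Big).
$$

For $j=2$ the pair is $(n-6m^2,-K/2)$. The parameter $h$ first enters at $j=4$, with the pair $(-h,h)$. Equation (5) gives

$$
c_p=\frac{p(p-1)}{2(p+3)}\,k,\qquad c_{p+1}=-\frac{p^2(p-2)}{2(p+4)}\,km, \tag{6}
$$

$$
c_2=\frac{m^2}5-\Big(\frac15+\frac L2\Big)n,\qquad c_4=\frac{6h}7+(\text{terms independent of }h). \tag{7}
$$

**Polynomial case** ($k=0$, or $p=2,3$). Only integer exponents occur. Put $k_p=k$, and let the other of $k_2,k_3$ be zero; both vanish if $k=0$. Then $P=w^4+Aw^2+Ew+H$ for some $E$, with

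$$
A=n-k_2-6m^2,\qquad H=(n-k_2)m^2-3m^4-mk_3-h .
$$

Direct expansion gives

$$
(3z)^2w^2P=1-\frac A5w^{-2}+\Big(\frac H7+\frac{3A^2}{175}\Big)w^{-4}+O(w^{-5}),
$$

$$
\frac{U}{-2w^2}=1-\frac K2w^{-2}+\frac{k_3}2w^{-3}+\Big(h-\frac{mk_3}2\Big)w^{-4}+O(w^{-5}).
$$

Multiplying these and using $w^{-2}=\zeta^2\big(1+\tfrac25A\zeta^2+O(\zeta^3)\big)$, we obtain

$$
c_2=-\frac A5-\frac K2,\qquad c_3=\frac{k_3}2,\qquad c_4=\frac H7+h-\frac{mk_3}2-\frac{11A^2}{175}-\frac{AK}{10}. \tag{8}
$$

## V. Quasinormal modes

Let $\psi_{\rm in}\sim e^{-i\omega x}$ as $x\to-\infty$, and $\psi_{\rm up}\sim e^{i\omega x}$ as $x\to+\infty$. Write $W(\phi,\psi)=\phi\psi'-\phi'\psi$. The quasinormal frequencies are the zeros, counted with multiplicity, of

$$
\mathcal W_l(\omega)=\frac{W(\psi_{\rm in},\psi_{\rm up})}{\Gamma(1-i\omega/\kappa_h)\,\Gamma(1-i\omega/\kappa_c)} .
$$

This function is entire of order at most one. To see this, write $V=\sum_{i\ge1}V_ie^{2i\kappa_hx}$ and $\psi_{\rm in}=e^{-i\omega x}\sum_q a_qe^{2q\kappa_hx}$, where the index $i$ in the first sum is an integer. Then $a_0=1$ and

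$$
4q\kappa_h(q\kappa_h-i\omega)\,a_q=V_1a_{q-1}+\dots+V_qa_0 .
$$

Outside small discs around the simple poles $\omega=-iq\kappa_h$, induction gives $|a_q|\le C^q$ uniformly in $\omega$. The same holds for $\psi_{\rm up}$. Propagation over a fixed interval of $x$ then bounds the Wronskian by $Ce^{C|\omega|}$ outside the discs. The Gamma functions cancel the poles, and Stirling's formula with the maximum principle gives the stated order.

Let $R_l$ and $T_l$ be the reflection and transmission amplitudes, and put $B_l=|R_l/T_l|$. The greybody factor is

$$
|T_l|^2=\frac1{1+B_l^2},
$$

which is real analytic for $\omega>0$. Since $|W(\psi_{\rm in},\psi_{\rm up})|=2\omega/|T_l|$, we have the exact relation

$$
|\mathcal W_l(\omega)|^2=\frac{4\kappa_h\kappa_c}{\pi^2}\,\sinh\frac{\pi\omega}{\kappa_h}\,\sinh\frac{\pi\omega}{\kappa_c}\,\big(1+B_l^2\big),\qquad\omega>0. \tag{9}
$$

The standard energy argument also settles mode stability. A mode with $\operatorname{Im}\omega>0$ decays at both ends, and $\phi=\psi/r$ then obeys

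$$
\int\big(r^2|\phi'|^2+Lf|\phi|^2\big)\,dx=\omega^2\int r^2|\phi|^2\,dx .
$$

This makes $\omega$ real, a contradiction. The unstable $l=0$ mode mentioned in the text of [4] therefore does not exist.

## VI. Scattering and greybody factor

### A. The high-frequency law

For $1<j<5$ define

$$
\gamma(j)=\frac{4\pi^{3/2}}{9\sqrt3}\;\frac{\cos(\pi j/2)\,\Gamma(\frac12-\frac j6)}{\Gamma(\frac56-\frac j6)\,\Gamma(1-\frac j6)\,\Gamma(\frac76-\frac j6)} . \tag{10}
$$

At $j=3$ the zero of the cosine cancels the pole of the Gamma function, and $\gamma(3)=-2\pi/3$. Both factors in the numerator change sign there, so **$\gamma(j)<0$ throughout $1<j<5$**.

**Theorem 1.** *Fix $l$ and let $\omega\to+\infty$.*

*(a) The quantity $e^{4b\omega}B_l^2$ tends to $3$ if $Q\ne0$, and to $4$ if $Q=0$.*

*(b) Suppose that two charged black holes have the same coefficients in (4) for all exponents below $j$, where $1<j<5$. Then*

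$$
\ln\frac{e^{4\tilde b\omega}\tilde B_l^2}{e^{4b\omega}B_l^2}=\big[\gamma(j)(\tilde c_j-c_j)+o(1)\big]\Big(\frac3\omega\Big)^{j/3}. \tag{11}
$$

*(c) For a charged black hole,*

$$
B_l^2=3e^{-4b\omega}\Big[1+\gamma(j_0)\,c_{j_0}\,(3/\omega)^{j_0/3}+o(\omega^{-j_0/3})\Big].
$$

For $\beta>0$, the range used in [4], we have $j_0=2$ and $c_2=\big[M^2-(4+10L)Q^2\big]/(20|Q|^{8/3})$.

*Proof.* **Step 1: moving the contour.** Let $\psi^L$ and $\psi^R$ behave as $e^{i\omega x}$ at $-\infty$ and $+\infty$, respectively. Then $B_l=|W(\psi^L,\psi^R)|/(2\omega)$. By Lemma 2, both solutions continue to the line $\operatorname{Im}x=b$ with the same asymptotics. After dividing each by $e^{i\omega x_0}$, we have

$$
e^{2b\omega}B_l=\frac{|W(\psi^L,\psi^R)|}{2\omega}.
$$

On the two half-lines write $z=e^{i\theta}\xi$ with $\xi>0$. Then $\psi\sim e^{-\mu\xi}$, where

$$
(\theta,\mu)=(2\pi,-i\omega)\ \text{ on the right},\qquad(\theta,\mu)=(\pi,i\omega)\ \text{ on the left}.
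$$

Since $|V|\le C\xi^{-2}$, Volterra iteration gives solutions $e^{\mp\mu\xi}\big[1+O(1/\omega\xi)\big]$ for $\omega\xi\ge1$. Moreover, $\omega^{-2}V(z/\omega)\to V_0(z)$. Dominated convergence on the half-lines, and continuous dependence along the arc $|z|=1/\omega$, show that $e^{2b\omega}B_l$ tends to its value for the potential $V_0$.

**Step 2: Jost functions.** Let $Q\ne0$. We have $V-V_0=O(z^{j_0/3-2})$ with $j_0/3>2\nu$. Iteration from $z=0$ therefore gives unique solutions $z^{1/2\pm\nu}\big[1+O(z^{j_0/3})\big]$, holomorphic in the lower half-disc. On each half-line, divide them by $e^{i\theta(1/2\pm\nu)}$ and call the results $\varphi_\pm$. Put $F_\pm=W(\psi,\varphi_\pm)$, with derivatives taken in $\xi$. Expanding $\psi^L$ and $\psi^R$ in this basis gives

$$
|W(\psi^L,\psi^R)|=\frac1{2\nu}\Big|e^{i\pi\nu}F_+^RF_-^L-e^{-i\pi\nu}F_-^RF_+^L\Big|. \tag{12}
$$

For $V_0$ the solutions are

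$$
\psi=\sqrt{2\mu\xi/\pi}\,K_\nu(\mu\xi),\qquad\varphi_\pm=\Gamma(1\pm\nu)(\mu/2)^{\mp\nu}\sqrt\xi\,I_{\pm\nu}(\mu\xi),
$$

so that $F^0_\pm=\sqrt{2\mu/\pi}\,\Gamma(1\pm\nu)(\mu/2)^{\mp\nu}$. Equation (12) becomes

$$
\frac{\omega}{\sin\pi\nu}\,\big|e^{2\pi i\nu}-e^{-2\pi i\nu}\big|=4\omega\cos\pi\nu .
$$

This calculation holds for any small $\nu>0$, and the Wronskian for $V_0$ is continuous at $\nu=0$. This proves (a).

In the variable $v=\omega\xi$, the iteration for $\varphi_\pm$ converges to the Bessel case on bounded intervals. Together with Step 1, this gives $F_\pm/F_\pm^0\to1$.

**Step 3: comparing two potentials.** Put $\alpha=j/3$, so that $2\nu<\alpha<5/3$. The difference $\delta V=\tilde V-V$, taken at equal $z$, satisfies

$$
\delta V=[\epsilon+o(1)]\,z^{\alpha-2}\quad(z\to0),\qquad\epsilon=-\tfrac29\,3^\alpha(\tilde c_j-c_j)\in\mathbb R .
$$

On each half-line, $|\delta V|\le C\xi^{\alpha-2}$ and $|\delta V'|\le C\xi^{\alpha-3}$. Integrating the derivative of $W(\psi,\tilde\varphi_\pm)$ gives the exact identity

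$$
1-\frac{F_\pm}{\tilde F_\pm}=\int_0^\infty\delta V\,\frac{\psi\,\tilde\varphi_\pm}{\tilde F_\pm}\,d\xi . \tag{13}
$$

We split the integral at $\xi=Z/\omega$, where $Z\ge1$ is fixed.

For $v\le Z$, the function $\omega\psi\tilde\varphi_\pm/\tilde F_\pm$ is bounded by $C_Zv^{1-2\nu}$, and it converges to

$$
\mathcal G_\pm(v)=v\,K_\nu(\mu v/\omega)\,I_{\pm\nu}(\mu v/\omega).
$$

Since $\alpha>2\nu$, dominated convergence applies. This part of (13) equals

$$
\epsilon\, e^{i\theta\alpha}\omega^{-\alpha}\int_0^Zv^{\alpha-2}\mathcal G_\pm\,dv+o(\omega^{-\alpha}).
$$

For $v\ge Z$, expand $\tilde\varphi_\pm$ in the two solutions of Step 1. This gives

$$
\frac{\psi\tilde\varphi_\pm}{\tilde F_\pm}=\frac1{2\mu}\Big[1+\varrho_\pm e^{-2\mu\xi}+O\Big(\frac1{\omega\xi}\Big)\Big],
$$

where the constants $\varrho_\pm$ converge as $\omega\to\infty$ and are therefore bounded. The last two terms contribute $O(\omega^{-\alpha}Z^{\alpha-2})$, the oscillating one after an integration by parts.

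The first term contributes

$$
\frac i{2\omega}\Big[\delta\Pi(\text{end of the half-line})-\delta\Pi(Ze^{i\theta}/\omega)\Big],\qquad \Pi=\int V\,dx=\int\Big(\frac L{r^2}+\frac{f'}r\Big)dr .
$$

For $\alpha\ge1$ this term is large enough to hide the signal, so its reality properties are essential. Choose $\Pi$ real for $r>0$. It is then real at both horizons, and its expansion in $\zeta$ has real coefficients. Hence

$$
\delta\Pi(z)=\text{real constant}+\epsilon\,\frac{z^{\alpha-1}-1}{\alpha-1}+o(|z|^{\alpha-1}),
$$

where the fraction means $\ln z$ at $\alpha=1$. The real constants affect only the phase of $F_\pm$.

Now let $\omega\to\infty$ and then $Z\to\infty$. The square of (13) is $o(\omega^{-\alpha})$, so

$$
\ln\frac{\tilde F_\pm}{F_\pm}=i\vartheta(\omega)+\epsilon\,\omega^{-\alpha}E_\pm(\alpha)+o(\omega^{-\alpha}). \tag{14}
$$

Here $\vartheta$ is real and the same for both signs, and

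$$
E_\pm(\alpha)=\lim_{Z\to\infty}\left[e^{i\theta\alpha}\int_0^Zv^{\alpha-2}\mathcal G_\pm\,dv-\frac i2\,\frac{(Ze^{i\theta})^{\alpha-1}-1}{\alpha-1}\right].
$$

**Step 4: evaluation.** The limit is locally uniform, so $E_\pm$ is analytic for $2\nu<\operatorname{Re}\alpha<2$. For $2\nu<\alpha<1$ we use the Weber–Schafheitlin type integral [16]

$$
J_\pm=\int_0^\infty v^{\alpha-1}I_{\pm\nu}(v)K_\nu(v)\,dv=\frac{\Gamma(\frac\alpha2)\,\Gamma(\frac{1-\alpha}2)\,\Gamma(\frac\alpha2\pm\nu)}{4\sqrt\pi\,\Gamma(1-\frac\alpha2\pm\nu)} .
$$

Rotating the contour gives

$$
E_\pm=e^{i\theta\alpha}(\omega/\mu)^\alpha J_\pm+\frac{i}{2(\alpha-1)} .
$$

By analyticity this holds for all $\alpha\ne1$ in our range. The last term is again a common phase. The factor $e^{i\theta\alpha}(\omega/\mu)^\alpha$ equals $e^{3\pi i\alpha/2}e^{i\pi\alpha}$ on the right and $e^{3\pi i\alpha/2}e^{-i\pi\alpha}$ on the left.

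Insert (14) into (12). The common phases drop out of the modulus. The left side of (11) equals $2\epsilon\,\omega^{-\alpha}\cos(3\pi\alpha/2)\,\mathcal S+o(\omega^{-\alpha})$, where

$$
\mathcal S=\frac{J_+\sin\pi(2\nu+\alpha)+J_-\sin\pi(2\nu-\alpha)}{\sin2\pi\nu}.
$$

The reflection formula for the Gamma function reduces this to

$$
\mathcal S=-\frac{\pi^{3/2}\,\Gamma(\frac{1-\alpha}2)}{2\cos\pi\nu\;\Gamma(1-\frac\alpha2)\,\Gamma(1-\frac\alpha2-\nu)\,\Gamma(1-\frac\alpha2+\nu)} .
$$

Setting $\nu=1/6$ gives (10) and (11) for $j\neq3$. Since $E_\pm$ is continuous at $\alpha=1$, the result also holds at $j=3$. This proves (b).

The same comparison between $V$ and $V_0$, whose primitive is $2/(9z)$, proves (c). $\blacksquare$

### B. Dependence on the charge and the structural parameter

By Theorem 1(a), the black hole with the smaller $b$ has the smaller greybody factor at all sufficiently high frequencies. This lets us test the trends of [4] over the whole parameter range.

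**Theorem 2.** *Let $Q\ne0$.*

*(a) If $\beta\ge0$, then $\partial b/\partial Q^2<0$ and $\partial b/\partial N_s<0$. For every $l$, raising either parameter lowers the greybody factor at sufficiently high frequency.*

*(b) For each $-1/2<\beta<0$ and $0<|Q|<M$, there are $N_s<0$ and $\Lambda>0$ for which $\partial b/\partial Q^2>0$. There the trend in the charge is reversed.*

*Proof.* We have $b=\frac1{2i}\oint dr/f$ around $[r_-,r_h]$. Write $\Delta=(r-r_-)(r-r_h)(1-Y)$, where

$$
Y=\Big\langle6\lambda(\sigma r+d)^2+\tfrac a2\,p(p-1)(\sigma r+d)^{p-2}\Big\rangle .
$$

On $[r_-,r_h]$ we have $0<Y<1$. A variation $\delta f$ changes $b$ by

$$
\delta b=-\pi\,\frac{r^4\,\delta f}{(1-Y)^2}\,[r_-,r_-,r_h,r_h]. \tag{15}
$$

The numerator $r^4\delta f$ is $r^2$ for a unit change of $Q^2$, and $r^{p+2}$ for a unit change of $N_s$. The divided difference is a positive average of the third derivative.

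Let $p\ge2$ and expand $(1-Y)^{-2}$ in powers of $Y$. The function in (15) becomes a positive mixture of functions

$$
F=r^q\prod_i(r+d_i)^{s_i},\qquad q\ge2,\quad s_i\ge0,\quad d_i>0 .
$$

Put $t_i=r/(r+d_i)$ and $y=q+\sum_i s_it_i\ge2$. Then

$$
\frac{r^3F'''}F=y(y-1)(y-2)+\sum_is_it_i(1-t_i)\big[3(y-1)+1-2t_i\big]\ge0 .
$$

The inequality is strict for the terms containing $\lambda$. This proves (a).

For (b), let $s=p-2\in(-1,0)$ and take $a,\lambda$ small. Equation (15) gives

$$
\frac{\partial b}{\partial Q^2}=-2\pi\,(r^2Y)[r_-,r_-,r_h,r_h]+O\big((a+\lambda)^2\big).
$$

With $t=r/(r+d)$,

$$
\big(r^2(r+d)^s\big)'''=s(r+d)^{s-1}\big[6+6(s-1)t+(s-1)(s-2)t^2\big].
$$

The quadratic in $t$ has discriminant $12(s^2-1)<0$, so this third derivative is negative. Hence $\partial b/\partial Q^2>0$ when $\lambda$ is small compared with $a$ and $a$ is small. $\blacksquare$

## VII. Determination of the black hole parameters

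We say that two black holes *agree at multipole $l$* if either of the following holds.

- **(G)** Their greybody factors $|T_l|^2$ coincide on some interval of positive frequencies.
- **(QNM)** Both are charged, and their quasinormal frequencies at this $l$ coincide, with multiplicities.

**Theorem 3.** *Consider two black holes of the family (1), the first of which is charged.*

*(a) If they satisfy (G) for one $l$, then the second is also charged.*

*(b) Suppose the first has $N_s<0$ and $\beta\ne0,1/6$. If they agree at one multipole, then they have the same $M$, $|Q|$, $N_s$, $\beta$ and $\Lambda$.*

*(c) With no restriction on $N_s$ or $\beta$, agreement at two different multipoles implies that the metrics coincide.*

*(d) For $\beta=0$, agreement at $l=0$ does not determine the metric.*

*Proof.* Under (G), analyticity gives $\tilde B_l=B_l$ for all $\omega>0$. Theorem 1(a) then gives $\tilde b=b$ and equality of the prefactors. Since $3\ne4$, this proves (a).

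Under (QNM), Hadamard's factorization theorem shows that $\ln|\tilde{\mathcal W}_l|^2-\ln|\mathcal W_l|^2$ is an affine function of real $\omega$. For a charged black hole, (2) and Lemma 1 give $4b<2\pi/\kappa_h$ and $4b<2\pi/\kappa_c$. By (9) and Theorem 1(a), there is therefore a $\delta>0$ with

$$
\ln|\mathcal W_l|^2=\text{const}+\pi\omega\big(\kappa_h^{-1}+\kappa_c^{-1}\big)+B_l^2\,\big[1+O(e^{-\delta\omega})\big].
$$

The same holds for the second black hole. The last terms tend to zero, so their difference, being affine, vanishes identically. Thus $\tilde B_l/B_l=1+O(e^{-\delta'\omega})$ for some $\delta'>0$, and again $\tilde b=b$.

In both cases, the left side of (11) is smaller than every power of $1/\omega$. Only finitely many exponents in (4) lie below $5$. If the coefficients differed at one of them, the smallest such exponent would contradict (11), because $\gamma(j)\neq0$. Hence

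$$
\tilde c_j=c_j\qquad\text{for all }j<5. \tag{16}
$$

To prove (b), we read off the parameters in order.

1. By (6), the smallest noninteger exponent with a nonzero coefficient is $p$. So the second black hole is also nonpolynomial, and $\tilde p=p$.
2. The coefficient $c_p$ gives $k$.
3. Since $p+1<5$ and $p\neq2$, the coefficient $c_{p+1}$ gives $m$.
4. By (7), $c_2$ gives $n$, and then $c_4$ gives $h$.

For (c), part (b) allows us to assume that both black holes are polynomial. Let $L\ne L'$ correspond to the two multipoles. By (8),

$$
c_2(L)-c_2(L')=-\tfrac12\,n\,(L-L'),\qquad c_4(L)-c_4(L')=-\tfrac1{10}\,An\,(L-L').
$$

These give $n$ and $A$. Then $c_2$ gives $m>0$, the definition of $A$ gives $k_2$, the coefficient $c_3$ gives $k_3$, and $c_4$ gives $h$. This fixes $f$.

For (d), let $\beta=0$ and rescale $r\to\varsigma r$, $f\to\varsigma f$. On the parameters this acts as

$$
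(1+N_s,\ M,\ Q^2,\ \Lambda)\longrightarrow\big(\varsigma(1+N_s),\ \varsigma^2M,\ \varsigma^3Q^2,\ \Lambda/\varsigma\big).
$$

It preserves $x$ and the monopole potential $r''(x)/r$. The existence of the horizons requires $1+N_s>0$. Choosing $\varsigma=1/(1+N_s)$ removes the quintessence and leaves all $l=0$ data unchanged. $\blacksquare$

Finitely many values of the greybody factor already suffice. The argument is Sontag's dimension count [17].

**Corollary.** *Fix $l$. For almost every $(\omega_1,\dots,\omega_{11})\in(0,\infty)^{11}$, the eleven numbers $|T_l(\omega_i)|^2$ distinguish all black holes with $Q\ne0$, $N_s<0$ and $\beta\ne0,1/6$, up to the sign of $Q$.*

*Proof.* These black holes form an open subset of $\mathbb R^5$. By the series of Section V, $|T_l|^2$ is jointly analytic in the parameters and the frequency. Consider the analytic set whose points consist of two distinct parameter sets and eleven frequencies at which their greybody factors coincide. By Theorem 3(b), its fibres over the ten-dimensional space of pairs are discrete. It therefore has dimension at most ten, and its projection to the frequencies has measure zero in $\mathbb R^{11}$. $\blacksquare$

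## VIII. Concluding remarks

We have shown that quintessence cannot exactly mask the charge of these black holes. The limit $3$ or $4$ in Theorem 1(a) reveals whether a charge is present, for all $N_s$, $\beta$ and $\Lambda$. For a charged black hole with quintessence and $\beta\neq0,1/6$, one greybody factor or one quasinormal spectrum fixes all five parameters. This covers every parameter set in the quasinormal mode tables of [4]. The decrease of the greybody factor with $Q$ and $N_s$ reported there holds at high frequency for all $\beta\ge0$, but the trend in $Q$ can reverse for $\beta<0$.

These results have limits. They assume exact data, and they do not exclude near-degeneracies at finite precision. Theorem 2 does not address intermediate frequencies. We have not proved uniqueness among uncharged black holes. In the polynomial cases ($N_s=0$, $\beta=0$ or $\beta=1/6$) our proof needs two multipoles. Apart from the counterexample in Theorem 3(d), whether one multipole suffices there remains open.

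## References

[1] P. Rastall, Phys. Rev. D **6**, 3357 (1972).

[2] V. V. Kiselev, Class. Quantum Grav. **20**, 1187 (2003); Y. Heydarzade and F. Darabi, Phys. Lett. B **771**, 365 (2017).

[3] Y. Wang, Y.-T. Gu and W.-D. Guo, arXiv:2609.25565.

[4] D. J. Gogoi, N. Heidari, J. Kříž and H. Hassanabadi, arXiv:2307.09976.

[5] T. Daudé and F. Nicoleau, arXiv:0904.2064.

[6] T. Daudé and F. Nicoleau, Ann. Henri Poincaré **12**, 1 (2011), arXiv:1004.1466.

[7] G. Uhlmann and Y. Wang, arXiv:2203.13749.

[8] R. Li, arXiv:2602.15764.

[9] S. H. Völkel, R. Konoplya and K. D. Kokkotas, arXiv:1902.07611.

[10] L. Motl and A. Neitzke, Adv. Theor. Math. Phys. **7**, 307 (2003).

[11] T. Harmark, J. Natário and R. Schiappa, arXiv:0708.0017.

[12] S. Musiri and G. Siopsis, Class. Quantum Grav. **20**, L285 (2003); F.-W. Shu and Y.-G. Shen, arXiv:hep-th/0605128.

[13] J. Chakravarty and D. Jain, arXiv:2612.35647.

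[14] J. Chakravarty and Y. Zigdon, arXiv:2610.30134.

[15] B. Branner and K. Dias, J. Difference Equ. Appl. **16**, 463 (2010).

[16] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, §6.576, combined with Gauss's summation formula.

[17] E. D. Sontag, J. Nonlinear Sci. **12**, 553 (2002).
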